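\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,mathtools}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{conj}[theo]{Conjecture}
\renewcommand\thesubsection{\thesection.\Alph{subsection}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tp}{top}
\def\CM{{\mathbb C}} \def\ZM{{\mathbb Z}} \def\WM{{\mathbb W}}
\def\gG{{\mathfrak g}} \def\hG{{\mathfrak h}} \def\nG{{\mathfrak n}}
\def\bG{{\mathfrak b}} \def\mG{{\mathfrak m}} \def\PG{{\mathfrak P}}
\def\AC{{\mathcal A}} \def\CC{{\mathcal C}} \def\FC{{\mathcal F}}
\def\GC{{\mathcal G}} \def\HC{{\mathcal H}} \def\NC{{\mathcal N}}
\def\OC{{\mathcal O}} \def\RC{{\mathcal R}} \def\SC{{\mathcal S}}
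\def\Lb{{\mathbf L}} \def\Pb{{\mathbf P}}
\def\Db{{\mathrm D}^{\mathrm b}}
\def\itemth#1{\item[${\mathrm{(#1)}}$]}

\begin{document}

\title{Residual categories of adjoint varieties of type $E$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the conjecture of Kuznetsov and Smirnov on coadjoint varieties in the
three remaining types $E_6$, $E_7$ and $E_8$: the derived category has an
invariant rectangular Lefschetz collection whose residual category is the derived
category of the Dynkin quiver of the same type. The proof is uniform in types $D$
and $E$. It computes the singularity category of the quantized minimal nilpotent
orbit closure in large characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Lefschetz collections were introduced by Kuznetsov as the input of homological
projective duality~\cite{Ku}. Let $Z$ be a complex Fano manifold of index $n$, with
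$\omega_Z=\OC(-n)$. A {\it rectangular Lefschetz collection} is an exceptional
collection of the form
$$E_1,\dots,E_r;\quad E_1(1),\dots,E_r(1);\quad\dots;\quad E_1(n-1),\dots,E_r(n-1).
\leqno{(*)}$$
Its right orthogonal $\RC\subset\Db(Z)$ is called the {\it residual category}.
Kuznetsov and Smirnov~\cite{KS1,KS2} proposed that $\RC$ should reflect the part of
the spectrum of the small quantum cohomology ring on which the canonical class
vanishes.

The basic examples where this scheme is not reduced are the {\it coadjoint
varieties}. The coadjoint variety of a simple group $G$ is the closed orbit in the
projectivization of the representation whose highest weight is the highest short
root. Let $\Delta$ be the part of the Dynkin diagram formed by the short simple
roots (the whole diagram if $G$ is simply laced). Outside type $A_{2m}$, Perrin and
Smirnov~\cite{PS} identified the scheme in question with the Jacobian scheme of the
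simple singularity of type $\Delta$. This led to the following
statement~\cite[Conjecture~1.8]{KS2}.

\begin{conj}[Kuznetsov--Smirnov]\label{conj}
The coadjoint variety $Z$ of $G$ has an $\Aut(Z)$-invariant rectangular Lefschetz
collection whose residual category is zero in type $A_{2m}$, and is equivalent to
the derived category of a quiver of type $\Delta$ in all other types.
\end{conj}

In types $B$ and $G_2$ the variety is a quadric. Type $C$ was treated
in~\cite{CMKMPS}, type $F_4$ in~\cite{BKS}, and types $A$ and $D$ in~\cite{KS2}.
These proofs work with explicit homogeneous bundles and explicit exact sequences.
Types $E_6$, $E_7$ and $E_8$, where $Z$ has dimension $21$, $33$ and $57$, were left
open. Samokhin and van der Kallen~\cite{SvdK} have since constructed full
exceptional collections on all flag varieties, but their theorem does not provide a
Lefschetz structure or describe a residual category.

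We settle these three cases. From now on, $G$ is of type $D_r$ ($r\geq4$) or $E_r$,
with Lie algebra $\gG$ and Coxeter number $h$. Then $Z\subset\mathbb P(\gG)$ is the
adjoint variety, and $n=h-1$. We write $\CM\Delta$ for the path algebra of an
orientation of $\Delta$.

\begin{theo}\label{theo:main 1}
There exist vector bundles $E_1,\dots,E_r$ on $Z$ such that:
\begin{itemize}
\itemth{a} The collection $(*)$ is strongly exceptional.
\itemth{b} The group $\Aut(Z)$ permutes the isomorphism classes of the $E_i$.
\itemth{c} The residual category of $(*)$ is equivalent to $\Db(\CM\Delta)$.
\end{itemize}
Consequently, Conjecture~\ref{conj} holds for every simple group.
\end{theo}

The same bundles satisfy an analogue of Kn\"orrer's finiteness theorem for bundles
without intermediate cohomology on quadrics~\cite{Kn}.

\begin{theo}\label{theo:main 2}
Let $E=E_1\oplus\dots\oplus E_r$. Up to twist, there are exactly $rh$
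indecomposable vector bundles $F$ on $Z$ such that $H^q(Z,E^\vee\otimes F(m))=0$
for $0<q<\dim Z$ and all $m\in\ZM$. This is the number of roots of $\gG$.
\end{theo}

The bundles $E_i$ are obtained indirectly. The cone $X$ over $Z$ is the closure of
the minimal nilpotent orbit. It is an isolated symplectic singularity, quantized by
the quotient $A$ of $U(\gG)$ by the Joseph ideal. In large characteristic, $A$
becomes an order over $X$ which, near the vertex, is Morita equivalent to the
endomorphism ring of a bundle $E$. Producing bundles in this way and lifting them
to characteristic zero is an idea of Bezrukavnikov, Kaledin, Mirkovi\'c and
Rumynin~\cite{BK,BMR,Ka}, who applied it to symplectic resolutions. Our $X$ has no
such resolution, and $A$ has infinite global dimension. By an argument of
Orlov~\cite{Or}, the residual category is a graded version of the singularity
category of $A$. The main point of the paper is Theorem~\ref{theo:sing}: this
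singularity category is generated by highest weight modules, and is the stable
category of the zigzag algebra of $\Delta$.

\bigskip

\noindent{\bf Convention, notation.}
We take $G$ simply connected and use its Chevalley form. We fix a decomposition
$\gG=\nG^-\oplus\hG\oplus\nG$ and set $\bG=\hG\oplus\nG$ and $U=U(\gG)$. The
quotient of $U$ at the trivial infinitesimal character is $U_0$. The vertices of
$\Delta$ are $1,\dots,r$, the trivalent one is denoted by $*$, and $i\sim j$ means
that $i$ and $j$ are adjacent.

We put $d=2n=\dim X$. Over any algebraically closed field, $Z$ is rational,
$K_0(Z)$ has rank $rh$, and $S=\bigoplus_mH^0(Z,\OC(m))$ is a factorial Gorenstein
ring with canonical module $S(-n)$. A hat denotes completion at the vertex. Modules
are finitely generated left modules unless otherwise stated, and MCM means maximal
Cohen--Macaulay.

The {\it zigzag algebra} $\Gamma$ is the path algebra of the double of $\Delta$,
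modulo the following relations: paths of length two with distinct ends vanish, and
all cycles of length two at a given vertex are equal~\cite{HK}. It is the trivial
extension of a path algebra of $\Delta$. So it is self-injective of finite
representation type, its simple modules have periodic projective resolutions, and
its stable Auslander--Reiten quiver is $\ZM\Delta/\langle\tau^{n}\rangle$
(see~\cite{Ha}).

\section{The Joseph ideal and the zigzag algebra}

In this section the ground field is $\CM$. The {\it Joseph ideal} $J$ is the unique
completely prime ideal of $U$ with associated variety $X$. In particular, it is
stable under $\Aut(\gG)$. The algebra $A=U/J$ is simple, has infinitesimal
character $\lambda=\rho-\varpi_*$, and satisfies $\gr A=\CM[X]$
(see~\cite{Jo,Ga,BJ,GS}). The weight $\lambda$ is integral and lies on exactly one
wall, that of the simple reflection $s_*$.

\subsection{Harish-Chandra bimodules}
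A Harish-Chandra bimodule is a finitely generated $U$-bimodule whose adjoint
$\gG$-action is locally finite. Let $\HC$ (resp.\ $\HC_\lambda$) be the category of
those which are killed by $J$ on the left and whose generalized infinitesimal
character on the right is trivial (resp.\ $\lambda$). Their objects have finite
length. Translation on the right gives exact biadjoint functors
$T:\HC_\lambda\to\HC$ and $T':\HC\to\HC_\lambda$. It also gives exact self-adjoint
wall-crossing functors $\theta_i:\HC\to\HC$, with $\theta_*=TT'$.

\begin{lem}\label{lem:cell}
The only simple object of $\HC_\lambda$ is $A$. The category $\HC$ has $r$ simple
objects $\Lb_1,\dots,\Lb_r$. We have $T'\Lb_*=A$ and $T'\Lb_i=0$ for $i\neq *$.
Moreover,
$$\theta_i\Lb_j=0\quad\text{if $i\neq j$},\qquad\text{and}\qquad
[\theta_i\Lb_i]=2[\Lb_i]+\sum_{j\sim i}[\Lb_j].$$
\end{lem}

\begin{proof}
We recall some standard facts~\cite{BG,Ja,BV}. The simple Harish-Chandra bimodules
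$\Lb(w)$ with trivial infinitesimal characters are indexed by the Weyl group, with
$\Lb(1)=\CM$. Translation to the $s_i$-wall on the left (resp.\ right) kills
$\Lb(w)$ unless $s_i$ is a left (resp.\ right) descent of $w$. It sends the other
$\Lb(w)$ bijectively to the simple bimodules on that wall. If $ws_i<w$, then
$$[\theta_i\Lb(w)]=2[\Lb(w)]+\sum_{ys_i>y}\mu(y,w)[\Lb(y)],$$
where $\mu$ is the symmetrized Kazhdan--Lusztig function. Finally, for $w\neq1$ the
Gelfand--Kirillov dimension of $\Lb(w)$ is at least $d$, with equality exactly when
$w$ has a unique reduced expression. These elements are the products
$w_{ij}=s_i\cdots s_j$ along the shortest paths in $\Delta$.

Since $J$ is the only maximal ideal with infinitesimal character $\lambda$, a
simple bimodule with left character $\lambda$ is killed by $J$ if and only if its
dimension is $d$. So the simple objects of $\HC$ are the left translates $\Lb_i$ of
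the $\Lb(w_{*i})$. Likewise $\HC_\lambda$ has one simple object, which must be $A$.
For $i\neq j$, the right descent sets of $w_{*i}$ and $w_{*j}$ are $\{s_i\}$ and
$\{s_j\}$. By~\cite[(2.3.e)]{KL}, $\mu(w_{*i},w_{*j})$ is therefore $1$ if $i\sim j$
and $0$ otherwise.
\end{proof}

Zigzag algebras are known to govern this Kazhdan--Lusztig cell (see~\cite{KMMZ}).
We need the following version.

\begin{prop}\label{prop:HC}
\begin{itemize}
\itemth{a} Every $N\in\HC_\lambda$ is isomorphic to $A\otimes N^G$.
\itemth{b} The category $\HC$ is equivalent to $\Gamma\text{-}\mathrm{mod}$. Each
projective object is a direct summand of $A\otimes V$ for some finite dimensional
$\gG$-module $V$, where $A$ acts on the left through the first factor.
\end{itemize}
\end{prop}

\begin{proof}
(a) The functor $\Hom(A,N)=N^G$ is exact, so the unique simple object is projective.

(b) We claim that $\Pb_i=\theta_i\Lb_i$ is both the projective cover and the
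injective hull of $\Lb_i$. For $\Pb_*=TA$, this follows from~(a) by adjunction.
Assume it for $i$ and let $j\sim i$. The functor $\theta_j$ kills all composition
factors of $\Pb_i$ except one copy of $\Lb_j$. Hence $\Pb_j\simeq\theta_j\Pb_i$ is
projective and injective. Both $\Hom(\Pb_j,\Lb_l)$ and $\Hom(\Lb_l,\Pb_j)$ have
dimension $[\theta_j\Lb_l:\Lb_i]=\delta_{jl}$. This proves the claim. It also proves
the last assertion, because translation functors are summands of functors
$-\otimes V$.

By Lemma~\ref{lem:cell}, $\Hom(\Pb_i,\Pb_j)$ has dimension $2$ if $i=j$, dimension
$1$ if $i\sim j$, and vanishes otherwise. For $i\sim j$, the image of a nonzero map
$\Pb_j\to\Pb_i$ contains the socle. So the nonzero nilpotent endomorphisms of $\Pb_i$
factor through $\Pb_j$. As $\Delta$ is a tree, the maps between adjacent $\Pb_i$ can
be rescaled to give an isomorphism $\End(\bigoplus\Pb_i)^{\mathrm{op}}\simeq\Gamma$.
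\end{proof}

Let $\Lb=\Lb_*$, and let $B$ be the quotient of $U_0$ by the right annihilator of
$\Lb$.

\begin{lem}\label{lem:morita}
The right $B$-module $\Lb$ is finitely generated projective, and $A=\End_B(\Lb)$.
\end{lem}

\begin{proof}
Let $V\subset\Lb$ be a finite dimensional generating subspace which is stable under
the adjoint action. The embedding $\End_B(\Lb)\subset\Hom_\CM(V,\Lb)$ shows that
$\End_B(\Lb)\in\HC_\lambda$. Its $G$-invariants are the bimodule endomorphisms of
$\Lb$, which are scalars. So $\End_B(\Lb)=A$ by Proposition~\ref{prop:HC}(a).

The noetherian ring $B$ is prime, since $\Lb$ is a simple bimodule. It embeds in a
finite sum of copies of $\Lb$, since $\Lb$ is finitely generated on the left. Thus
$\Lb$ is not a torsion $B$-module, and it has a nonzero map to the Goldie quotient
ring of $B$. Clearing denominators gives $\Hom_B(\Lb,B)\neq0$. The image of
$\Lb\otimes\Hom_B(\Lb,B)$ in $\End_B(\Lb)$ is then a nonzero ideal of the simple ring
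$A$. It contains $1$, so $\Lb$ is projective by the dual basis lemma.
\end{proof}

\subsection{Highest weight modules}
The simple highest weight $A$-modules were determined by Joseph~\cite{Jo2}. We need
their extensions in the category of {\it all} $A$-modules. Let $\CM_i$ denote the
simple $\Gamma$-module at the vertex $i$.

\begin{prop}\label{prop:O}
There is an $(A,\Gamma)$-bimodule $P$ such that:
\begin{itemize}
\itemth{a} $P$ is flat over $\Gamma$, and the modules $L_i=P\otimes_\Gamma\CM_i$ are
the distinct simple highest weight $A$-modules. Their highest weights $\mu_i$ are
integral.
\itemth{b} $P$ is finitely generated and of finite projective dimension over $A$.
\itemth{c} The maps $\Ext^m_\Gamma(\CM_i,\CM_j)\to\Ext^m_A(L_i,L_j)$ are bijective
for all $m$.
\end{itemize}
\end{prop}

\begin{proof}
Let $N$ be a Harish-Chandra bimodule of finite length. By the Casselman--Osborne
theorem~\cite{CO}, the right action of $U(\hG)$ on $\Tor_q^{U(\nG)}(N,\CM)$ factors
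through a finite dimensional quotient. Let $\Phi_q(N)$ be the generalized weight
space of weight $0$. It only depends on the summand of $N$ with trivial generalized
character on the right.

A theorem of Soergel~\cite{So} says that $\Phi=\Phi_0$ is an equivalence from the
Harish-Chandra bimodules with trivial generalized character on the right to the
finitely generated $\bG$-locally finite modules with integral weights. Being exact
and faithful, $\Phi$ preserves left annihilators. So it identifies $\HC$ with the
category $\OC_A$ of $\bG$-locally finite $A$-modules, whose weights are
automatically integral. Statement~(a) follows, with $P=\bigoplus\Phi(\Pb_i)$.

We claim that $\Phi_q=0$ for $q>0$. Each $N$ is a quotient of a bimodule
$V\otimes U/UI$, where $I$ is an ideal of finite codimension in the centre and the
right action is on the second factor. Such a bimodule is free over $U(\nG)$
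by~\cite{Ko}. As $\Phi_0$ is exact, the claim follows by dimension shifting.

The Chevalley--Eilenberg complex $K=A\otimes V\otimes\bigwedge^\bullet\nG$ is a
bounded complex of free $A$-modules of finite rank. In the derived category of $A$
it is the direct sum of its generalized weight components for $\hG$. By the claim,
the component of weight $0$ is the module $\Phi(A\otimes V)$. Together with
Proposition~\ref{prop:HC}(b), this gives~(b). It also shows that, for $M\in\OC_A$,
the space $\Ext_A^q(\Phi(A\otimes V),M)$ is the generalized weight space of weight $0$
in $H^q(\nG,V^*\otimes M)$.

Now let $L$ be a simple highest weight $\gG$-module such that $0$ is a weight of
$H^q(\nG,L)$. By~\cite{CO}, $L$ has trivial infinitesimal character, so all its
weights are $\leq0$. As $0$ is a weight of $\bigwedge^q\nG^*\otimes L$, we get $q=0$.
Hence $\Ext_A^q(P,M)=0$ for $q>0$ and $M\in\OC_A$. Since $P$ is a projective
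generator of $\OC_A$, this proves~(c).
\end{proof}

\section{Reduction modulo $p$}

\subsection{An order over the minimal orbit closure}
We choose forms of the above objects over a regular finitely generated subring
$R\subset\CM$. By generic freeness, we may enlarge $R$ so that any finite list of
finitely generated modules over $U_R$ or $U_R\otimes U_R$ becomes free over $R$.
Let $p$ be a sufficiently large prime, let $k=\overline{\mathbb F}_p$, and fix a
homomorphism $R\to k$. We may arrange the following:
\begin{itemize}
\itemth{R1} $\gr A_k=k[X]$, and $J_k$ is stable under $G_k$ and the diagram
automorphisms.
\itemth{R2} Lemma~\ref{lem:morita} holds over $k$, and $\Lb_k$ is generated by a
subspace which is a restricted $\gG_k$-module for the adjoint action.
\itemth{R3} Each bimodule $\Tor_q^{U_k}(A_k,A_k)$ is a finite sum of copies of
$A_k$, generated in weight $0$ for the maximal torus.
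\itemth{R4} $P_k$ is flat over $\Gamma_k$ and has finite projective dimension over
$A_k$. The module $L_{i,k}=P_k\otimes_{\Gamma_k}k_i$ is graded by the weight lattice
and generated by a highest weight vector of weight $\mu_i$.
\itemth{R5} The $\mu_i$ are distinct modulo $p$, and every highest weight vector of
an $A_k$-module has one of them as its $\hG_k$-weight.
\itemth{R6} The maps $\Ext^m_{\Gamma_k}(k_i,k_j)\to\Ext^m_{A_k}(L_{i,k},L_{j,k})$ are
bijective for $m\gg0$.
\end{itemize}

Three of these deserve an explanation. For~(R3), note that $\Tor^U_q(A,A)$ is the
homology of the bounded complex $A\otimes\bigwedge^\bullet\gG\otimes A$ and belongs
to $\HC_\lambda$. So Proposition~\ref{prop:HC}(a) applies. For~(R5), the
Harish-Chandra projection of $J$ to $\CM[\hG^*]$ has zero set $\{\mu_1,\dots,\mu_r\}$.
It thus contains a power of the ideal of this set, and this inclusion spreads out.

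For~(R6), choose periodic resolutions of the simple $\Gamma$-modules over $R$. Since
$P_R$ has finite projective dimension, the maps
$\Ext^m_{\Gamma_R}(R_i,R_j)\to\Ext^m_{A_R}(L_{i,R},L_{j,R})$ are periodic in $m$ for
$m\gg0$. The target has a filtration whose associated graded module is a
subquotient of $\Ext^m_{R[X]}(\gr L_{i,R},\gr L_{j,R})$. For $m>\dim R[X]$ the latter
is supported at the vertex, hence is finitely generated over $R$. By
Proposition~\ref{prop:O}(c) and periodicity, one localization of $R$ turns all these
maps, for $m\gg0$, into isomorphisms of free modules. Base change gives~(R6).

\medskip

The {\it $p$-centre} of $U_k$ is generated by the elements $\xi(x)=x^p-x^{[p]}$ for
$x\in\gG_k$. We identify $\gG_k$ with its dual, and varieties defined over
$\mathbb F_p$ with their Frobenius twists.

\begin{lem}\label{lem:order}
The image of the $p$-centre in $A_k$ is $S=k[X]$. The $S$-algebra $A_k$ is MCM, and
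it is an Azumaya algebra outside the vertex.
\end{lem}

\begin{proof}
By~(R1), $A_k$ is a domain and is finite over this image $S'$. So $\Spec S'$ is an
irreducible $G_k$-stable subvariety of $\gG_k$ of dimension $d$. In types $D$ and
$E$, every nonzero orbit other than $X\setminus\{0\}$ has dimension greater than $d$.
Hence $S'=S$. The map $\gr S\to\gr A_k$ is the Frobenius map of $k[X]$, so $\gr A_k$
is MCM of rank $p^d$. The same then holds for $A_k$. By homogeneity, the fibre of
$A_k$ at a point of $X\setminus\{0\}$ has dimension $p^d$. Its simple modules have
dimension divisible by $p^{d/2}$ by Premet's theorem~\cite{Pr}, so it is a matrix
algebra.
\end{proof}

We refer to~\cite[\S8]{ATW} for another treatment of the Joseph ideal in positive
characteristic.

Let $\mG\subset S$ be the ideal of the vertex. The elements $\xi(x)$ with
$x\in\bG_k$ kill $L_{i,k}$. So $\mG$ acts on $L_{i,k}$ through generators of weights
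$-p\alpha$, where $\alpha$ runs over the positive roots. In particular,
$L_{i,k}/\mG L_{i,k}$ is a nonzero restricted highest weight module. Let $D_i$ be its
simple quotient, with the induced grading. Simple restricted modules are classified
by their highest weights. Therefore~(R5) gives:

\begin{lem}\label{lem:simples}
The modules $D_1,\dots,D_r$ are the distinct simple $\widehat A_k$-modules.
\end{lem}

\subsection{The bundles}
Let $\NC\subset\gG_k$ be the nilpotent cone. We use the noncommutative Springer
resolution in the following form. The Morita equivalence is
in~\cite[\S\S1.5--1.6]{BM} and rests on~\cite{BMR}. The positivity of the grading is
property $(\star)$ of~\cite[\S5.3 and \S6]{BM}, for the nilpotent element $0$.

\begin{theo}[Bezrukavnikov--Mirkovi\'c]\label{theo:BM}
Let $p$ be large, and give degree $2$ to the linear functions on $\NC$. There is a
module-finite graded $k[\NC]$-algebra $\AC=\bigoplus_{q\geq0}\AC_q$ such that $\AC_0$
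is a product of copies of $k$, and $\widehat\AC$ is Morita equivalent over
$\widehat{k[\NC]}$ to the completion of $U_{0,k}$ at the zero $p$-character.
\end{theo}

Suppose we are given nonzero vector bundles $E_1,\dots,E_r$ on $Z$, over some
algebraically closed field, and rational numbers $a_1,\dots,a_r$. We write
$$E=\bigoplus_iE_i,\qquad\Lambda=\Big(\bigoplus_{m\in\ZM}\Hom(E,E(m))\Big)^{\mathrm{op}},
\qquad a(E_i(m))=a_i+m,$$
and we denote by $\FC$ the family of all the $E_i(m)$. Consider the conditions:
\begin{itemize}
\itemth{H1} $\Lambda$ is MCM over $S$, that is, $\Ext^q(F,F')=0$ for $F,F'\in\FC$ and
$0<q<d-1$.
\itemth{H2} The members of $\FC$ have only scalar endomorphisms, and $\Hom(F,F')=0$
for distinct members $F$, $F'$ with $a(F')\leq a(F)$.
\itemth{H3} $0\leq a_1\leq\dots\leq a_r<1$.
\end{itemize}

\begin{prop}\label{prop:bundles}
Over $k$, there exist data satisfying {\rm(H1)--(H3)} such that $\widehat\Lambda$ is
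Morita equivalent to $\widehat A_k$ over $\widehat S$, and such that the diagram
automorphisms permute the isomorphism classes of the $E_i$.
\end{prop}

\begin{proof}
\noindent{$\bullet$ \it First step: a grading.}
By~(R2), the left and right actions of the $p$-centre on $\Lb_k$ agree. So
$\widehat A_k$ is, over the completed $p$-centre, the endomorphism ring of a
projective module over a quotient of $\widehat U_{0,k}$. By Theorem~\ref{theo:BM}, it
is Morita equivalent over $\widehat S$ to a quotient $\widehat C/\PG$, where
$C=\varepsilon\AC\varepsilon\otimes_{k[\NC]}S$ for some idempotent
$\varepsilon\in\AC_0$.

By Lemma~\ref{lem:order}, $\PG$ is a prime ideal lying over the zero ideal of the
domain $\widehat S$. There are finitely many such primes. The group $k^\times$
permutes them through the grading, and it fixes each of them because it is
divisible. So $\PG$ is the completion of a graded ideal of $C$. Let $\Lambda'$ be the
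quotient of $C$ by this ideal. It is nonnegatively graded, MCM, and Azumaya outside
the vertex. By Lemma~\ref{lem:simples}, its part of degree zero is
$k\varepsilon_1\times\dots\times k\varepsilon_r$.

\medskip

\noindent{$\bullet$ \it Second step: descent to $Z$.}
Let $\iota$ be the $S$-linear automorphism of $\Lambda'$ which is $(-1)^q$ in degree
$q$. The elements $u$ such that $ux=\iota(x)u$ for all $x$ form a graded reflexive
$S$-module. By the Skolem--Noether theorem, outside the vertex it is locally
generated by a unit. As $S$ is factorial, it is free on one homogeneous element $u$.
This element is invertible outside the vertex, hence invertible, hence of degree
zero. After rescaling, $u=\sum(-1)^{2a_i}\varepsilon_i$ with $a_i\in\{0,1/2\}$.

To an element of $\varepsilon_i\Lambda'\varepsilon_j$ of degree $q$ we now assign the
new degree $q/2+a_i-a_j$, which is an integer. The resulting graded algebra $\Lambda$
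induces the usual grading on $S$, so it defines an Azumaya algebra on $Z$. The Brauer
group of the smooth rational projective variety $Z$ is zero. This algebra is
therefore $\mathcal{E}nd(E)^{\mathrm{op}}$ for some bundle $E=\bigoplus E_i$, the
decomposition being given by the $\varepsilon_i$. As $\Lambda$ is reflexive, we have
$\varepsilon_i\Lambda\varepsilon_j=\bigoplus_m\Hom(E_i,E_j(m))$. Conditions~(H1)
and~(H2) follow from the first step.

\medskip

\noindent{$\bullet$ \it Last step: invariance.}
Let $\sigma$ be a diagram automorphism, and let $M$ be the completion of
$\bigoplus_mH^0(E(m))$. By~(R1), the basic $\widehat S$-algebras $\End(M)$ and
$\End(\sigma^*M)$ are Morita equivalent, hence isomorphic. So $M$ and $\sigma^*M$
differ by a line bundle on the punctured spectrum. The ring $\widehat S$ is
factorial, because $S$ is factorial and $H^1(Z,\OC(m))=0$ for all $m$. Thus
$\sigma^*M\simeq M$. Indecomposable graded modules have indecomposable completions,
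which determine them up to a shift of grading~\cite{AR2}. So $\sigma$ permutes $\FC$.

Replace the function $a$ on $\FC$ by its average over the diagram automorphisms.
This preserves~(H2) and the relation $a(F(1))=a(F)+1$. It remains to take for
$E_1,\dots,E_r$ the members of $\FC$ with $0\leq a<1$, ordered by $a$.
\end{proof}

\section{The singularity category}

We first recall some consequences of~(H1). The trace gives a bimodule isomorphism
$\Lambda\simeq\Hom_S(\Lambda,S)$, and $\Lambda$ is Azumaya over the regular locus
$X\setminus\{0\}$. So $\widehat\Lambda$ has self-injective dimension $d$, and its
singularity category $\widehat\SC$ is the stable category of its MCM
modules~\cite{Bu}. This category is Hom-finite and Krull--Schmidt, with Serre functor
$[d-1]$ (see~\cite{Au}). Similarly, the stable category $\SC$ of graded MCM
$\Lambda$-modules has Serre functor $(-n)[d-1]$ (see~\cite{AR1}).

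In this section, $\Lambda$ is given by Proposition~\ref{prop:bundles}, so that
$\widehat\SC$ is also the singularity category of $\widehat A_k$. Let $M$, $N$ be
$A_k$-modules and let $m>d$. Then $\Ext^m_{A_k}(M,N)$ is supported at the vertex, so
it equals $\Hom_{\widehat\SC}(M,N[m])$.

\begin{theo}\label{theo:sing}
The functor $\widehat P_k\otimes_{\Gamma_k}-$ induces an equivalence from the stable
category of $\Gamma_k$-modules to $\widehat\SC$.
\end{theo}

\begin{proof}
By~(R4), it induces a triangle functor between the singularity categories. This
functor is bijective on $\Hom(k_i,k_j[m])$ for $m\gg0$ by~(R6), and then for all $m$
by periodicity. So it is fully faithful. Let $\CC$ be its image, and let
$D=\bigoplus D_i$. In the rest of the proof, gradings are by the weight lattice.

\medskip

\noindent{$\bullet$ \it First step: splitting off $\CC$.}
The thick subcategory $\CC$ has finitely many indecomposable objects, so it is
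functorially finite and hence admissible. Its two orthogonals agree, because the
Serre functor is a shift. Therefore $\widehat\SC=\CC\times\CC'$. Let $D'$ be the
component of $D$ in $\CC'$, and let $\pi\in\End_{\widehat\SC}(D)$ be the corresponding
central idempotent.

Morphisms in $\widehat\SC$ between graded $A_k$-modules can be computed from graded
free resolutions, so they form graded spaces. A central idempotent of a finite
dimensional algebra is fixed by any torus action, so $\pi$ has weight $0$. For a
graded $A_k$-module $N$ and $m>d$, we put
$$\Xi^m(N)=\Ext^m_{A_k}(D,N)\circ\pi=\Hom_{\widehat\SC}(D',N[m]).$$
These finite dimensional graded spaces form long exact sequences in $N$, and
$\Xi^m(L_{i,k})=0$.

\medskip

\noindent{$\bullet$ \it Second step: only finitely many weights occur in
$\bigoplus_m\Ext^m_{A_k}(D,D)$.}
By~(R3), $\Tor_q^{U_k}(A_k,D)$ is a sum of copies of $D$ with no shift of grading.
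Consider the graded change of rings spectral sequence
$$\mathrm E_2^{m,q}=\Ext^m_{A_k}\big(\Tor_q^{U_k}(A_k,D),D\big)\ \Longrightarrow\
\Ext^{m+q}_{U_k}(D,D).$$
Suppose that the weight $\nu$ occurs in $\Ext^m_{A_k}(D,D)$, with $m$ minimal. Then
$\nu$ does not occur in any $\mathrm E_2^{m',q}$ with $m'<m$. So the $\nu$-part of
$\mathrm E_2^{m,0}$ survives, and $\nu$ is a weight of $\Ext^*_{U_k}(D,D)$. The latter
space is finite dimensional, which proves the assertion.

\medskip

\noindent{$\bullet$ \it Third step: $\Xi^m(D)=0$ for $m>d$.}
For a graded space $M$, let $\tp M$ be the supremum of the heights of its weights.
If the assertion fails, the second step shows that the number
$$c=\max_{m>d,\ i}\big(\tp\Xi^m(D_i)-\tp D_i\big)$$
is finite and attained, say at $(m,i)$. Let $N$ be the kernel of $L_{i,k}\to D_i$.
Then $\tp N<\tp D_i$ and $\Xi^m(D_i)\simeq\Xi^{m+1}(N)$. For each $j$ there is an exact
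sequence
$$\Xi^{m+1}(\mG^jN)\longrightarrow\Xi^{m+1}(N)\longrightarrow\Xi^{m+1}(N/\mG^jN).$$
The module $N/\mG^jN$ has a finite filtration by shifts of the $D_l$, whose tops are
at most $\tp N$. So the top of the right-hand term is at most $c+\tp N$.

On the other hand, $\tp\mG^jN\leq\tp N-jp$. The left-hand term is a subquotient of
$\Hom_{A_k}(Q,\mG^jN)$, where $Q$ is a graded free module of finite rank which does
not depend on $j$. Its top therefore tends to $-\infty$ as $j$ grows. We obtain
$$\tp\Xi^m(D_i)\leq c+\tp N<c+\tp D_i,$$
which contradicts the choice of $(m,i)$.

\medskip

\noindent{$\bullet$ \it Last step: conclusion.}
By Lemma~\ref{lem:simples}, an $\widehat A_k$-module $M$ with $\Ext^m(M,D)=0$ for some
$m$ has finite projective dimension, so it is zero in $\widehat\SC$. The third step
thus gives $D'=0$, that is, $D\in\CC$. The same remark now applies to every object of
$\CC'$, so $\CC'=0$.
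\end{proof}

\section{The residual category}

\subsection{Orlov's equivalence}
The next result is Orlov's theorem~\cite{Or}, adapted to the algebra $\Lambda$, which
is not connected. We include a proof.

\begin{prop}\label{prop:orlov}
Assume {\rm(H1)--(H3)}, over any algebraically closed field. Then $(*)$ is strongly
exceptional, and its residual category $\RC$ is equivalent to $\SC$.
\end{prop}

\begin{proof}
By~(H1), (H2) and Serre duality, members $F$, $F'$ of $\FC$ satisfy
$$\Ext^{>0}(F,F')=0\qquad\text{if }a(F)<a(F')+n.\leqno{(\#)}$$
The collection $(*)$ consists of the members with $0\leq a<n$, ordered by $a$. So it
is strongly exceptional.

We identify direct sums of members of $\FC$ with graded projective $\Lambda$-modules,
by $F\mapsto\bigoplus_m\Hom(E,F(m))$. Then $\SC$ is the homotopy category of acyclic
complexes $Q$ of such modules, and the $\Lambda$-dual of such a complex is again
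acyclic. For any complex $Q$, the summands with $a\geq0$ form a subcomplex
$Q_{\geq0}$, with quotient $Q_{<0}$.

If $Q$ is acyclic and minimal, its differentials strictly increase $a$. So the values
of $a$ on $Q^i$ tend to $\pm\infty$ as $i\to\pm\infty$. Thus $Q_{\geq0}$ is bounded
below and $Q_{<0}$ is bounded above. Viewing them as complexes of bundles, we get a
triangle functor
$$\Psi:\SC\longrightarrow\Db(Z),\qquad\Psi(Q)=Q_{\geq0}\simeq Q_{<0}[-1].$$
For $0\leq a(F)<n$, (H2) and $(\#)$ give $\RHom(F,\Psi(Q))=\Hom^\bullet(F,Q)$, which is
acyclic. So $\Psi$ takes values in $\RC$.

Let $Q$ and $Q'$ be minimal acyclic complexes. The complex $\Hom^\bullet(Q_{<0},Q')$ is
acyclic because $Q_{<0}$ is bounded above. The complex $\Hom^\bullet(Q,Q'_{\geq0})$ is
acyclic because $Q'_{\geq0}$ is bounded below. Also $\Hom^\bullet(Q_{\geq0},Q'_{<0})=0$.
This gives quasi-isomorphisms
$$\Hom^\bullet(Q,Q')\simeq\Hom^\bullet(Q_{\geq0},Q'_{\geq0})\simeq
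\Hom^\bullet(Q_{<0}[-1],Q'_{\geq0}).$$
By $(\#)$, the last complex is $\RHom(\Psi(Q),\Psi(Q'))$. So $\Psi$ is fully faithful,
and its image is thick.

Let $\GC$ be the triangulated category generated by $(*)$ and this image. The family
$\FC$ generates $\Db(Z)$ up to direct summands, so it is enough to show that
$\FC\subset\GC$. Let $F\in\FC$, and let $K$ be the minimal projective resolution of its
simple top. Then $K^0=F$, and the other terms have $a<a(F)$. By local duality, the
$\Lambda$-dual of $K$ has a single cohomology module, which is simple and sits in
degree $d$. Resolve this module and dualize again. We get a complex $K'$ which starts
with $F(-n)$ and whose other terms have $a>a(F)-n$, together with a map $K\to K'$ with
acyclic cone. So the cone of $K_{\geq0}\to K'_{\geq0}$ is in the image of $\Psi$. Note
that $K'$ is exact as a complex of bundles.

If $a(F)\geq n$, then $K'_{\geq0}=K'$, so the bounded complex $K_{\geq0}$ lies in
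$\GC$. Increasing induction on $a(F)$ gives $F\in\GC$. If $a(F)<n$, then all terms of
$K_{\geq0}$ are sums of members of $(*)$. So the bounded complex
$K'_{<0}\simeq K'_{\geq0}[1]$ lies in $\GC$, and decreasing induction gives
$F(-n)\in\GC$.
\end{proof}

\subsection{The Dynkin quiver}

\begin{prop}\label{prop:dynkin}
For the bundles of Proposition~\ref{prop:bundles}, the category $\RC\subset\Db(Z_k)$
is generated by a strongly exceptional collection $Y_1,\dots,Y_r$ with endomorphism
algebra $k\Delta$.
\end{prop}

\begin{proof}
We work in $\SC\simeq\RC$. Completion $\SC\to\widehat\SC$ satisfies
$\Hom(\widehat M,\widehat N)=\bigoplus_m\Hom(M,N(m))$. It preserves indecomposable
objects and Auslander--Reiten triangles, and it identifies two indecomposable objects
only if they differ by a twist~\cite{AR1,AR2}. By Theorem~\ref{theo:sing}, $\SC$ has
finitely many indecomposable objects up to twist. It is therefore locally finite:
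each indecomposable object has nonzero maps to only finitely many others. Moreover,
each component of its Auslander--Reiten quiver is a covering of
$\ZM\Delta/\langle\tau^n\rangle$.

A locally finite triangulated category is the direct sum of the subcategories given
by these components~\cite{XZ,Am}. Each of them is stable under $\tau$ and under the
Serre functor $\tau[1]=(-n)[d-1]$. It is thus stable under $[1]$ and under $(n)$. So
each component is infinite, and is isomorphic to $\ZM\Delta$.

By~\cite[\S5]{Am}, the subcategory given by such a component is $k$-linearly
equivalent to $\Db(k\Delta)$, compatibly with $\tau$ on objects. A linear equivalence
commutes with Serre functors, so it also commutes with $[1]$ on objects. Hence the
indecomposable projective $k\Delta$-modules correspond to a strongly exceptional
collection with endomorphism algebra $k\Delta$. This collection generates the
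component, by the Auslander--Reiten triangles. Each component thus contributes $r$ to
the rank of $K_0(\RC)$. This rank is $rh-rn=r$, so there is only one component.
\end{proof}

\subsection{Lifting to characteristic zero}

\begin{proof}[Proof of Theorem~\ref{theo:main 1}]
Let $\WM$ be the ring of Witt vectors of $k$. An exceptional object of $\Db(Z_k)$ has
no $\Ext^1$ and no $\Ext^2$. So it lifts to a perfect complex on $Z_\WM$, uniquely up
to isomorphism~\cite[\S3]{Li}, and a bundle lifts to a bundle. Lift the $E_i$ and the
$Y_i$.

The complexes $\RHom$ between the lifts are perfect over $\WM$ and commute with base
change. By Nakayama's lemma, the collection formed by the $Y_i$ followed by $(*)$ is
exceptional relative to $\WM$, and each of its two parts is strongly exceptional.
The algebra $\End(\bigoplus Y_i)$ is free over $\WM$, and lifting the arrows
identifies it with $\WM\Delta$. Mutating $\OC(m)$ through the whole collection gives a
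perfect complex whose restriction to $Z_k$ is zero. As $Z_\WM$ is proper, this
complex is zero. So the collection generates all the $\OC(m)$.

Extend scalars along an embedding $\WM\hookrightarrow\CM$. We obtain a full
exceptional collection on $Z$, which proves~(a) and~(c). By uniqueness of lifts, the
diagram automorphisms permute the $E_i$. The connected group $G$ fixes their
isomorphism classes, because they are rigid. Since $\Aut(Z)=\Aut(\gG)$, this
proves~(b).
\end{proof}

\section{Complements}

\subsection{Bundles without intermediate cohomology}

\begin{proof}[Proof of Theorem~\ref{theo:main 2}]
By semicontinuity, the lifted bundles satisfy (H1)--(H3) over $\CM$. So
$\SC\simeq\Db(\CM\Delta)$ by Proposition~\ref{prop:orlov} and
Theorem~\ref{theo:main 1}. The bundles to be counted correspond, by
$F\mapsto\bigoplus_m\Hom(E,F(m))$, to the indecomposable graded MCM $\Lambda$-modules.
Up to twist, $r$ of them are projective, and the others are the indecomposable
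objects of $\SC$.

On these objects we have $\tau[1]=(-n)[2n-1]$ and $[2]=\tau^{-h}$. Therefore
$$(n)=\tau^{-1}[2n-2]=\tau^{-1-h(h-2)}=\tau^{-n^2}.$$
So the twist $(n)$ has $rn^2$ orbits on the vertices of $\ZM\Delta$. The group of all
twists acts freely, so it has $rn$ orbits. The total is $r+rn=rh$.
\end{proof}

\subsection{Simple singularities}
The category of graded matrix factorizations of the simple surface singularity of
type $\Delta$ is also equivalent to $\Db(\CM\Delta)$, by~\cite{KST}. Thus the order
$\Lambda$, of dimension $2h-2$, has the same graded singularity category as this
surface, as a triangulated category. This is the categorical counterpart of the
computation of Perrin and Smirnov recalled in the introduction. Our construction
does not give the ranks of the $E_i$, or their description by representations of a
parabolic subgroup.

\begin{thebibliography}{CMKMPS}

\bibitem[ATW]{ATW} F. Ambrosio, L. Topley, M. Westaway, {\it Quantization of nilpotent
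coadjoint $GL_N$-orbit closures in positive characteristics}, arXiv:2604.21597.

\bibitem[Am]{Am} C. Amiot, {\it On the structure of triangulated categories with
finitely many indecomposables}, Bull. Soc. Math. France {\bf 135} (2007).

\bibitem[Au]{Au} M. Auslander, {\it Functors and morphisms determined by objects},
Lecture Notes in Pure and Appl. Math. {\bf 37}, Dekker, 1978.

\bibitem[AR1]{AR1} M. Auslander, I. Reiten, {\it Almost split sequences for
$\ZM$-graded rings}, Lecture Notes in Math. {\bf 1273}, Springer, 1987.

\bibitem[AR2]{AR2} M. Auslander, I. Reiten, {\it Cohen--Macaulay modules for graded
Cohen--Macaulay rings and their completions}, MSRI Publ. {\bf 15}, Springer, 1989.

\bibitem[BV]{BV} D. Barbasch, D. Vogan, {\it Primitive ideals and orbital integrals in
complex classical groups}, Math. Ann. {\bf 259} (1982); {\it Primitive ideals and
orbital integrals in complex exceptional groups}, J. Algebra {\bf 80} (1983).

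\bibitem[BKS]{BKS} P. Belmans, A. Kuznetsov, M. Smirnov, {\it Derived categories of the
Cayley plane and the coadjoint Grassmannian of type F}, arXiv:2005.01989.

\bibitem[BG]{BG} J. Bernstein, S. Gelfand, {\it Tensor products of finite and infinite
dimensional representations of semisimple Lie algebras}, Compositio Math. {\bf 41} (1980).

\bibitem[BK]{BK} R. Bezrukavnikov, D. Kaledin, {\it McKay equivalence for symplectic
resolutions of quotient singularities}, Proc. Steklov Inst. Math. {\bf 246} (2004).

\bibitem[BM]{BM} R. Bezrukavnikov, I. Mirkovi\'c, {\it Representations of semisimple Lie
algebras in prime characteristic and the noncommutative Springer resolution}, Ann. of
Math. {\bf 178} (2013).

\bibitem[BMR]{BMR} R. Bezrukavnikov, I. Mirkovi\'c, D. Rumynin, {\it Localization of
modules for a semisimple Lie algebra in prime characteristic}, Ann. of Math. {\bf 167}
(2008).

\bibitem[BJ]{BJ} A. Braverman, A. Joseph, {\it The minimal realization from deformation
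theory}, J. Algebra {\bf 205} (1998).

\bibitem[Bu]{Bu} R.-O. Buchweitz, {\it Maximal Cohen--Macaulay modules and Tate
cohomology}, Math. Surveys Monogr. {\bf 262}, AMS, 2021.

\bibitem[CO]{CO} W. Casselman, M. S. Osborne, {\it The $\nG$-cohomology of
representations with an infinitesimal character}, Compositio Math. {\bf 31} (1975).

\bibitem[CMKMPS]{CMKMPS} J. A. Cruz Morales, A. Kuznetsov, A. Mellit, N. Perrin,
M. Smirnov, {\it On quantum cohomology of Grassmannians of isotropic lines, unfoldings of
$A_n$-singularities, and Lefschetz exceptional collections}, arXiv:1705.01819.

\bibitem[GS]{GS} W. T. Gan, G. Savin, {\it Uniqueness of Joseph ideal}, Math. Res. Lett.
{\bf 11} (2004).

\bibitem[Ga]{Ga} D. Garfinkle, {\it A new construction of the Joseph ideal}, Ph.D. thesis,
MIT, 1982.

\bibitem[Ha]{Ha} D. Happel, {\it Triangulated categories in the representation theory of
finite dimensional algebras}, Cambridge Univ. Press, 1988.

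\bibitem[HK]{HK} R. S. Huerfano, M. Khovanov, {\it A category for the adjoint
representation}, J. Algebra {\bf 246} (2001).

\bibitem[Ja]{Ja} J. C. Jantzen, {\it Einh\"ullende Algebren halbeinfacher Lie-Algebren},
Springer, 1983.

\bibitem[Jo1]{Jo} A. Joseph, {\it The minimal orbit in a simple Lie algebra and its
associated maximal ideal}, Ann. Sci. \'Ecole Norm. Sup. {\bf 9} (1976).

\bibitem[Jo2]{Jo2} A. Joseph, {\it Orbital varieties of the minimal orbit}, Ann. Sci.
\'Ecole Norm. Sup. {\bf 31} (1998).

\bibitem[KST]{KST} H. Kajiura, K. Saito, A. Takahashi, {\it Matrix factorizations and
representations of quivers II: type ADE case}, Adv. Math. {\bf 211} (2007).

\bibitem[Ka]{Ka} D. Kaledin, {\it Derived equivalences by quantization}, Geom. Funct.
Anal. {\bf 17} (2008).

\bibitem[KL]{KL} D. Kazhdan, G. Lusztig, {\it Representations of Coxeter groups and Hecke
algebras}, Invent. Math. {\bf 53} (1979).

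\bibitem[KMMZ]{KMMZ} T. Kildetoft, M. Mackaay, V. Mazorchuk, J. Zimmermann, {\it Simple
transitive $2$-representations of small quotients of Soergel bimodules}, Trans. Amer.
Math. Soc. {\bf 371} (2019).

\bibitem[Kn]{Kn} H. Kn\"orrer, {\it Cohen--Macaulay modules on hypersurface singularities
I}, Invent. Math. {\bf 88} (1987).

\bibitem[Ko]{Ko} B. Kostant, {\it On Whittaker vectors and representation theory}, Invent.
Math. {\bf 48} (1978).

\bibitem[Ku]{Ku} A. Kuznetsov, {\it Homological projective duality}, Publ. Math. IH\'ES
{\bf 105} (2007).

\bibitem[KS1]{KS1} A. Kuznetsov, M. Smirnov, {\it On residual categories for
Grassmannians}, Proc. Lond. Math. Soc. {\bf 120} (2020).

\bibitem[KS2]{KS2} A. Kuznetsov, M. Smirnov, {\it Residual categories for (co)adjoint
Grassmannians in classical types}, Compos. Math. {\bf 157} (2021); arXiv:2001.04148.

\bibitem[Li]{Li} M. Lieblich, {\it Moduli of complexes on a proper morphism}, J. Algebraic
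Geom. {\bf 15} (2006).

\bibitem[Or]{Or} D. Orlov, {\it Derived categories of coherent sheaves and triangulated
categories of singularities}, Progr. Math. {\bf 270}, Birkh\"auser, 2009.

\bibitem[PS]{PS} N. Perrin, M. Smirnov, {\it On the big quantum cohomology of coadjoint
varieties}, arXiv:2112.12436.

\bibitem[Pr]{Pr} A. Premet, {\it Irreducible representations of Lie algebras of reductive
groups and the Kac--Weisfeiler conjecture}, Invent. Math. {\bf 121} (1995).

\bibitem[SvdK]{SvdK} A. Samokhin, W. van der Kallen, {\it Highest weight category
structures on $\mathrm{Rep}(B)$ and full exceptional collections on generalized flag
varieties over $\ZM$}, arXiv:2407.13653.

\bibitem[So]{So} W. Soergel, {\it \'Equivalences de certaines cat\'egories de
$\gG$-modules}, C. R. Acad. Sci. Paris S\'er. I {\bf 303} (1986).

\bibitem[XZ]{XZ} J. Xiao, B. Zhu, {\it Locally finite triangulated categories}, J. Algebra
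{\bf 290} (2005).

\end{thebibliography}

\end{document}
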